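\documentclass[12pt,a4paper,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}
{\bigskip\noindent{\sc Proof.}\ \ \rm }{\hfill$\Box$\bigskip}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ex}{{\mathcal E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{H\"older--Young inequalities for Gaussian Wick products
with complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the inequality
$\|\Gamma(a)\varphi\diamond\Gamma(b)\psi\|_r\leq\|\varphi\|_p\|\psi\|_q$
for Gaussian Wick products, with $a$ and $b$ complex. For real parameters
it is known to hold exactly when it holds for exponential functions. We find
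all the triples $1<p,q,r<\infty$ for which this remains true for all complex
$a$ and $b$. If $r\neq2$, each of $p$ and $q$ must be at most $r$ or equal to
$2$. If $r=2$, the condition is $(p-2)(q-2)\leq2$. The positive results come
from an inequality of Brascamp--Lieb type with complex covariances, proven by
a maximum principle in the complex domain. It applies to any number of factors
and to non--commuting operators. We also determine the complex numbers $z$ for
which $\Gamma(z)$ is a contraction from $L^p$ to $L^r$ when $r<p$.
\end{abstract}

\section{Introduction}

Let $H\neq\{0\}$ be a separable Gaussian Hilbert space. We write $\diamond$
for the Wick product, $\Gamma(c)$ for the second quantization of $c$ times the
identity, and $\|\cdot\|_p$ for the $L^p$ norm of a complex random variable
measurable with respect to $H$. All exponents lie in $(1,\infty)$, and $p'$ is
the conjugate of $p$. Our subject is the inequality
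\begin{equation}\label{main}
\|\Gamma(a)\varphi\diamond\Gamma(b)\psi\|_r\leq\|\varphi\|_p\cdot\|\psi\|_q
\qquad\text{for all }\varphi\text{ and }\psi .
\end{equation}
For $a=1/\sqrt u$ and $b=1/\sqrt v$, with $1/u+1/v=1$, Kuo, Sait\^o and Stan
\cite{kss} proved it when $p=q=r=2$. Da Pelo, Lanconelli and Stan \cite{dls11}
proved it whenever
\begin{equation}\label{dls}
\frac1{r-1}=\frac1{u(p-1)}+\frac1{v(q-1)},
\end{equation}
and in \cite{dls15} they extended this theorem to commuting self--adjoint
operators and generalized Wick products. The general inequality for real
covariances is the form of the Brascamp--Lieb inequality given by Chen, Dafnis
and Paouris \cite{cdp}. All these results concern positive kernels.

For a complex parameter the kernel oscillates. In the case of one function and
$q\leq r$, the work of Beckner \cite{b75}, Weissler \cite{w79}, Epperson
\cite{e89}, Lieb \cite{l90} and Janson \cite{j97} shows that $\Gamma(b)$ is a
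contraction from $L^q$ to $L^r$ if and only if
\begin{equation}\label{weissler}
r|b|^2+|(r-2)b^2-(q-2)|\leq q .
\end{equation}
This contains the sharp Hausdorff--Young inequality. Ivanisvili and
Kalantzopoulos \cite{ik25} obtained a version for ordinary products of several
functions of correlated Gaussian vectors. Their upper bound is a joint moment
of the functions, rather than a product of norms.

In this paper $a$ and $b$ are arbitrary complex numbers. Testing (\ref{main})
on exponential functions gives the necessary condition
\begin{equation}\label{test}
p'|a|^2+q'|b|^2+\left|(p'-2)a^2+(q'-2)b^2-(r'-2)\right|\leq r'.
\end{equation}
For $a=1/\sqrt u$ and $b=1/\sqrt v$ it reads $p'/u+q'/v\leq r'$, and equality
here is (\ref{dls}). For $a=0$ it is equivalent to (\ref{weissler}). It is
therefore natural to conjecture that (\ref{test}) always implies (\ref{main}).
Our main result, Theorem \ref{full}, says exactly how far this is true.
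{\em Condition (\ref{test}) is equivalent to (\ref{main}) for all complex $a$
and $b$ if and only if}
\begin{equation}\label{triples}
r\neq2\ \text{ and }\ p,q\in(1,r]\cup\{2\},
\qquad\text{or}\qquad
r=2\ \text{ and }\ (p-2)(q-2)\leq2 .
\end{equation}

We will prove several other sharp statements on the way. For any number of
factors and any bounded operators, the exponential functions decide the
inequality if no input exponent exceeds $r$, or if the operators are real, or
if their norms are below an explicit bound (Corollary \ref{cases}). The real
case includes the theorem of \cite{dls11}.

For $r=2$ and $a/b$ purely imaginary we find the exact region for all $p$ and
$q$ (Theorem \ref{two}). For example,
\begin{equation}\label{example}
\|\Gamma(a)\varphi\diamond\Gamma(ia)\psi\|_2\leq\|\varphi\|_p\|\psi\|_p
\ \text{ for all }\varphi,\psi
\iff |a|^2\leq\min\left\{1-\frac1p,\frac1{\sqrt2}\right\}.
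\end{equation}
Thus (\ref{main}) can hold with $|a|^2+|b|^2>1$, which never happens for real
parameters.

For one function and $r<p$, we show that $\Gamma(z)$ is a contraction from
$L^p$ to $L^r$ only when it is already a contraction of some $L^s$ with
$r\leq s\leq p$ (Theorem \ref{hyper}). This order of the exponents was recently
studied on the two--point space by Wu \cite{wu}. In this range the usual
tensorization by Minkowski's inequality, which leads from two points to the
Gaussian space, is not available.

Section 2 fixes the notation and derives (\ref{test}). Section 3 turns Wick
products into ordinary products and attaches to each factor a supersolution of
a parabolic equation. Section 4 contains the theorems.

\section{Background}

Our reference for Gaussian Hilbert spaces is \cite{jan}. On the
complexification $H_c$ we use the {\em bilinear} form
$\langle\xi,\eta\rangle=E[\xi\eta]$ and the norm
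$|\xi|=\langle\xi,\bar\xi\rangle^{1/2}$. Operators are bounded and complex
linear, $V^T$ is the transpose of $V$ for the bilinear form, and an operator is
{\em real} if it maps real vectors to real vectors. When $\dim H=d$, we identify
$H_c$ with $\C^d$, and random variables with functions on $\R^d$ under the
standard Gaussian measure $\mu_d$.

A {\em polynomial} is a complex polynomial in finitely many elements of $H$.
Polynomials are dense in every $L^p$. If $\tilde H$ is a second Gaussian
Hilbert space and $V:H_c\to\tilde H_c$ is an operator, then $\Gamma(V)$ is
defined on polynomials by
\[
\Gamma(V)1=1,\qquad
\Gamma(V)(\xi_1\diamond\cdots\diamond\xi_k)=V\xi_1\diamond\cdots\diamond V\xi_k .
\]
The exponential functions
$\Ex_\xi=\sum_k\xi^{\diamond k}/k!=e^{\xi-\langle\xi,\xi\rangle/2}$ satisfy
\[
\Ex_\xi\diamond\Ex_\eta=\Ex_{\xi+\eta},\qquad
\Gamma(V)\Ex_\xi=\Ex_{V\xi},\qquad
E\Big[\prod_j\Ex_{\xi_j}\Big]=\exp\sum_{j<k}\langle\xi_j,\xi_k\rangle .
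\]
Their Taylor coefficients span the polynomials, so multilinear identities can
be checked on them.

For operators $A_1,\dots,A_n$ on $H_c$ we consider the inequality
\begin{equation}\label{multi}
\|\Gamma(A_1)\varphi_1\diamond\cdots\diamond\Gamma(A_n)\varphi_n\|_r
\leq\prod_{j=1}^n\|\varphi_j\|_{p_j}
\end{equation}
for all polynomials $\varphi_j$. When it holds, the Wick product extends
uniquely to a contraction from $L^{p_1}\times\cdots\times L^{p_n}$ to $L^r$.
Inequality (\ref{main}) is understood in the same way. The standard bound
$\|\xi_1\diamond\cdots\diamond\xi_k\|_p\leq C_p^k\sqrt{k!}\prod|\xi_i|$ shows
that the extension sends $(\Ex_{\xi_1},\dots,\Ex_{\xi_n})$ to
$\Ex_{\sum A_j\xi_j}$.

If $H$ is infinite dimensional and (\ref{main}) fails, then it fails with any
constant on the right. Indeed, replacing $\varphi$ and $\psi$ by products of
$k$ independent copies raises both sides to the power $k$.

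A Gaussian integration gives $\|\Ex_\xi\|_p=e^{Q_p(\xi)/2}$, where
\begin{equation}\label{Q}
Q_p(\xi)=(p-1)|\re\xi|^2+|\im\xi|^2
=\frac p2|\xi|^2+\frac{p-2}2\re\langle\xi,\xi\rangle .
\end{equation}
Hence (\ref{multi}) implies the {\em exponential condition}
\begin{equation}\label{E}
Q_r\Big(\sum_jA_j\xi_j\Big)\leq\sum_jQ_{p_j}(\xi_j)
\qquad\text{for all }\xi_1,\dots,\xi_n\in H_c .
\end{equation}
Since $\sup_\xi\{2\re\langle\xi,\zeta\rangle-Q_p(\xi)\}=Q_{p'}(\zeta)$, it is
equivalent to each of the following, required for all $\xi_j$ and $\zeta$:
\begin{align}
2\re\sum_j\langle A_j\xi_j,\zeta\rangle
&\leq\sum_jQ_{p_j}(\xi_j)+Q_{r'}(\zeta),\label{E1}\\
\sum_jQ_{p_j'}(A_j^T\zeta)&\leq Q_{r'}(\zeta).\label{E2}
\end{align}
For scalar operators, the second expression in (\ref{Q}) turns (\ref{E2}) into
(\ref{test}) when $n=2$, and (\ref{E}) into (\ref{weissler}) when $n=1$.

We call an operator $V$ {\em $p$--contractive} if $Q_p(V\xi)\leq Q_p(\xi)$ for
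all $\xi$. A scalar $z$ is $p$--contractive if and only if
$p|z|^2+|p-2||1-z^2|\leq p$.

\begin{lemma}\label{basic}
If $V$ is $p$--contractive, then so is $V^T$. Moreover $V$ is
$p'$--contractive, and $s$--contractive for every $s$ between $2$ and $p$. In
particular $\|V\|\leq1$.
\end{lemma}

\begin{proof}
The identity $Q_p(i\xi)=(p-1)Q_{p'}(\xi)$ shows that $p$ and $p'$ give the same
notion. The claim about $V^T$ then follows from the equivalence of (\ref{E})
and (\ref{E2}). The identity $Q_p(\xi)+Q_p(i\xi)=p|\xi|^2$ gives $\|V\|\leq1$,
and $Q_s$ is a convex combination of $Q_2$ and $Q_p$.
\end{proof}

We will also use the evident bound
\begin{equation}\label{rot}
Q_p(i\xi)\leq\max\{p-1,\,p'-1\}\,Q_p(\xi).
\end{equation}
Finally, for $c\in\C$, the difference between $|1+c|^p$ and
$1+p\re c+\frac p2Q_p(c)$ is at most $C(|c|^3+|c|^{p+3})$. So for every
polynomial $\phi$ with mean zero and real $\varepsilon\to0$,
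\begin{equation}\label{taylor}
\|1+\varepsilon\phi\|_p^2
=1+\varepsilon^2E\left[(p-1)(\re\phi)^2+(\im\phi)^2\right]+O(\varepsilon^3).
\end{equation}

\section{A connection between Wick products and ordinary products}

We say that operators $V_0,\dots,V_n:H_c\to\tilde H_c$ {\em factorize}
$A_1,\dots,A_n$ if, for all $\xi$ and $\eta$,
\begin{align*}
\langle V_j\xi,V_k\eta\rangle&=0&&(1\leq j<k\leq n),\\
\langle V_j\xi,V_0\eta\rangle&=\langle A_j\xi,\eta\rangle&&(1\leq j\leq n).
\end{align*}
Since the form is bilinear, there are many factorizations, and we will choose
different ones for different exponents.

\begin{lemma}\label{connection}
If $V_0,\dots,V_n$ factorize $A_1,\dots,A_n$, then for all polynomials
$\varphi_0,\dots,\varphi_n$,
\[
E\left[\big(\Gamma(A_1)\varphi_1\diamond\cdots\diamond\Gamma(A_n)\varphi_n\big)
\cdot\varphi_0\right]=E\Big[\prod_{j=0}^n\Gamma(V_j)\varphi_j\Big].
\]
\end{lemma}

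\begin{proof}
For $\varphi_j=\Ex_{\xi_j}$ both sides equal
$\exp\sum_{j\geq1}\langle A_j\xi_j,\xi_0\rangle$.
\end{proof}

The next lemma treats one factor of the ordinary product. The interpolating
function $F$, and the cancellation of its second derivatives, come from the
Beckner--Janson flow \cite{j97}; see \cite{ik24,ik25} for its heat flow form,
with a similar regularization and use of Jensen's inequality. Here the outer
variable is allowed to be complex.

We write $z=y+iw\in\C^N$, with $y,w\in\R^N$, and put $D=\nabla_y-i\nabla_w$.
If $\Phi$ is holomorphic, then $D\log|\Phi|=\nabla_z\Phi/\Phi$ wherever
$\Phi\neq0$.

\begin{lemma}\label{super}
Let $V:\C^d\to\C^N$ be $p$--contractive, let $f$ be a polynomial on $\R^d$, and
let $\varepsilon>0$. There are a constant $C$ and a continuous function
$U:[0,1]\times\C^N\to[\log\varepsilon,\infty)$, smooth for $t>0$, such that
\begin{equation}\label{ends}
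e^{U(0,z)}\geq|\Gamma(V)f(z)|,\qquad e^{U(1,0)}\leq\|f\|_p+\varepsilon,
\end{equation}
and such that for each $(t,z)$ with $t>0$ there is $\xi\in\C^d$ with
\begin{equation}\label{pde}
|\xi|\leq\frac C{\sqrt t},\qquad DU=V\xi,\qquad
2\partial_tU-\Delta_yU\geq Q_p(\xi)+\re\langle V\xi,V\xi\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Let $Sf=e^{\Delta/2}f$ and $\Delta_z=\sum_k\partial^2/\partial z_k^2$. Define
the polynomial
\[
F(t,x,z)=\exp\Big(-\frac t2\Delta_x-\frac{1-t}2\Delta_z\Big)
\left[(Sf)(x+V^Tz)\right],\qquad x\in\R^d,\ z\in\C^N .
\]
All the exponential series here terminate. For $f=\Ex_\xi$ the same formula
gives
\[
\exp\Big(\langle\xi,x\rangle+\langle V\xi,z\rangle
-\frac t2\langle\xi,\xi\rangle-\frac{1-t}2\langle V\xi,V\xi\rangle\Big).
\]
Hence, with $L=2\partial_t+\Delta_x-\Delta_y$,
\[
F(0,0,z)=\Gamma(V)f(z),\quad F(1,x,0)=f(x),\quad
\nabla_zF=V\nabla_xF,\quad LF=0 .
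\]
Write $E_t[g]=\int g(\sqrt t\,x)\,d\mu_d(x)$ and set
\[
\rho=(|F|^2+\varepsilon^2)^{1/2},\qquad G(t,z)=E_t[\rho^p],\qquad
U=\frac1p\log G .
\]
Then (\ref{ends}) holds. Every derivative of $\rho^p$ has polynomial growth, so
we may differentiate under $E_t$, and the heat equation gives
$(2\partial_t-\Delta_y)G=E_t[L\rho^p]$.

As a function of $F\in\C=\R^2$, the quantity $\rho^p$ has second derivative
\[
p\rho^{p-2}|h|^2+p(p-2)\rho^{p-4}(\re\bar Fh)^2
\]
in the direction $h$. Put $\eta=\bar F\nabla_xF/\rho^2$ and
$\theta=\varepsilon\nabla_xF/\rho^2$. Then
\[
|\nabla_xF|^2/\rho^2=|\eta|^2+|\theta|^2,\qquad
|\nabla_yF|^2/\rho^2=|V\eta|^2+|V\theta|^2 .
\]
Since $LF=0$ and $\|V\|\leq1$, the chain rule gives
\begin{align*}
L\rho^p&=p\rho^p\left[Q_p(\eta)-Q_p(V\eta)+|\theta|^2-|V\theta|^2\right]\\
&\geq p\rho^p\left[Q_p(\eta)-Q_p(V\eta)\right].
\end{align*}
Let $\xi=E_t[\rho^p\eta]/G$. From $D\rho^p=p\rho^pV\eta$ we get $DU=V\xi$, and
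in particular $\nabla_yU=\re V\xi$. The real quadratic form
$\eta\mapsto Q_p(\eta)-Q_p(V\eta)$ is non--negative, hence convex. By Jensen's
inequality,
\begin{align*}
2\partial_tU-\Delta_yU&=\frac{E_t[L\rho^p]}{pG}+p|\nabla_yU|^2\\
&\geq Q_p(\xi)-Q_p(V\xi)+p|\re V\xi|^2
=Q_p(\xi)+\re\langle V\xi,V\xi\rangle .
\end{align*}

It remains to bound $\xi$. H\"older's inequality gives
$|\xi|\leq(E_t|\nabla_xF|^p/G)^{1/p}$. The polynomials $g$ of degree at most
$\deg f$ form a finite dimensional space, so they satisfy
$\|\nabla g\|_p\leq C\|g\|_p$. Taking $g(x)=F(t,\sqrt t\,x,z)$ we obtain
$|\xi|\leq C/\sqrt t$.
\end{proof}

\section{Main results}

Heat flow proofs of Brascamp--Lieb inequalities with positive kernels are well
known; see \cite{cll,bcct}. Taking absolute values under the integral would
lose the oscillation here. Instead we run a maximum principle over all of
$\C^N$. At a point of contact the derivatives in the imaginary directions agree
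as well, and they carry the phases.

\begin{theorem}\label{finite}
{\bf (Finite dimensional inequality for complex covariances.)}
For $0\leq j\leq n$, let $V_j:\C^{d_j}\to\C^N$ be $p_j$--contractive. Suppose
that
\begin{equation}\label{hyp}
2\re\sum_{j<k}\langle V_j\xi_j,V_k\xi_k\rangle\leq\sum_jQ_{p_j}(\xi_j)
\qquad\text{for all }\xi_j\in\C^{d_j}.
\end{equation}
Then, for all polynomials $f_j$ on $\R^{d_j}$,
\begin{equation}\label{bl}
\Big|\int_{\R^N}\prod_{j=0}^n\Gamma(V_j)f_j\,d\mu_N\Big|
\leq\prod_{j=0}^n\|f_j\|_{p_j}.
\end{equation}
\end{theorem}

Condition (\ref{hyp}) is just (\ref{bl}) for exponential functions. When the
$V_j$ are real isometries, the theorem is the inequality of \cite{cdp}.

\begin{proof}
Fix $\varepsilon>0$. Let $U_j$ be given by Lemma \ref{super} for
$(V_j,f_j,p_j)$, and let $U=\sum_jU_j$. Adding the relations (\ref{pde}) and
using (\ref{hyp}), we find a constant $C$ such that, for $t>0$,
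\begin{equation}\label{Usuper}
|DU|\leq C/\sqrt t,\qquad 2\partial_tU-\Delta_yU\geq\re\langle DU,DU\rangle .
\end{equation}
The function
\[
\Phi(t,z)=\int_{\R^N}\prod_j\Gamma(V_j)f_j(z+\sqrt t\,x)\,d\mu_N(x)
\]
is a polynomial in $(t,z)$, and $2\partial_t\Phi=\Delta_y\Phi$. Therefore
$W=\log|\Phi|$ satisfies, wherever $\Phi\neq0$,
\begin{equation}\label{Weq}
2\partial_tW-\Delta_yW=\re\langle DW,DW\rangle .
\end{equation}
By (\ref{ends}), $W\leq U$ at $t=0$.

Let $0<\delta\leq1$, $K=2C+N+2$, and
$\chi=\delta(\sqrt{1+|z|^2}+K\sqrt t)$. We claim that $\Psi=W-U-\chi$ is
nowhere positive on $[0,1]\times\C^N$. The function $\Psi$ is upper
semicontinuous, and it is negative at $t=0$. It tends to $-\infty$ as
$|z|\to\infty$, uniformly in $t$, because $W$ grows at most logarithmically and
$U$ is bounded below.

If the claim failed, $\Psi$ would attain a positive maximum at a point where
$0<t\leq1$ and $\Phi\neq0$. At that point $\partial_t\Psi\geq0$,
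$\Delta_y\Psi\leq0$, and $DW=DU+D\chi$. We also have $|D\chi|\leq\delta$ and
$\Delta_y\chi\leq N\delta$. So (\ref{Usuper}) and (\ref{Weq}) give
\begin{align*}
0\leq2\partial_t\Psi-\Delta_y\Psi
&\leq\re\langle DW,DW\rangle-\re\langle DU,DU\rangle
-\frac{\delta K}{\sqrt t}+N\delta\\
&\leq\frac{2C\delta}{\sqrt t}+\delta^2-\frac{\delta K}{\sqrt t}+N\delta<0,
\end{align*}
a contradiction. Letting $\delta\to0$ we get
\[
|\Phi(1,0)|\leq e^{U(1,0)}\leq\prod_j(\|f_j\|_{p_j}+\varepsilon).
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{general}
{\bf (General inequality for Gaussian Wick products.)}
Suppose that $A_1,\dots,A_n$ are factorized by operators $V_0,\dots,V_n$, where
$V_0$ is $r$--contractive and $V_j$ is $p_j$--contractive for $j\geq1$. Then
(\ref{multi}) holds if and only if the exponential condition (\ref{E}) holds.
\end{theorem}

\begin{proof}
Necessity was shown in Section 2. Assume (\ref{E}), put $p_0=r'$, and fix
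polynomials $\varphi_0,\dots,\varphi_n$. They depend only on a finite
dimensional subspace $K$ of $H$. All the spaces $V_jK_c$ lie in the
complexification of one finite dimensional subspace of $\tilde H$. So Theorem
\ref{finite} applies to the restrictions of the $V_j$ to $K_c$: the operator
$V_0$ is $p_0$--contractive by Lemma \ref{basic}, and (\ref{hyp}) is
(\ref{E1}). By Lemma \ref{connection},
\[
\left|E\left[\big(\Gamma(A_1)\varphi_1\diamond\cdots\diamond
\Gamma(A_n)\varphi_n\big)\varphi_0\right]\right|
\leq\|\varphi_0\|_{r'}\prod_{j=1}^n\|\varphi_j\|_{p_j}.
\]
Since polynomials are dense in $L^{r'}$, this is (\ref{multi}).
\end{proof}

\begin{corollary}\label{cases}
Inequality (\ref{multi}) is equivalent to (\ref{E}) in each of the following
cases:
\begin{enumerate}
\item[(a)] $Q_r(\sum_jA_j\xi_j)\leq\sum_jQ_r(\xi_j)$ for all $\xi_j$;
\item[(b)] $p_j\leq r$ for all $j$;
\item[(c)] every $A_j$ is real;
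\item[(d)] $\|A_j\|^2\leq\min\{r,r'\}/\max\{p_j,p_j'\}$ for all $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), let $\tilde H$ be the direct sum of $n$ copies of $H$, and let
$V_j$ be the inclusion of the $j$--th copy. Put
$V_0\zeta=(A_1^T\zeta,\dots,A_n^T\zeta)$. The hypothesis says that $V_0^T$ is
$r$--contractive, so $V_0$ is too, and Theorem \ref{general} applies.

In case (b), condition (\ref{E}) implies (a), because $Q_{p_j}\leq Q_r$. In
case (c), condition (\ref{E}) for purely imaginary $\xi_j$ says that the real
operator $(\xi_j)\mapsto\sum A_j\xi_j$ has norm at most $1$. This again implies
(a).

In case (d) we use a Segal--Bargmann factorization. With $s=\min\{r,r'\}$ and
$\tilde H=H\oplus H$, let
\[
V_j\xi=s^{-1/2}(A_j\xi,\ iA_j\xi),\qquad
V_0\zeta=s^{-1/2}(\zeta,\ -i(s-1)\zeta).
\]
These operators factorize the $A_j$. We have
\[
Q_{p_j}(V_j\xi)=\frac{p_j}s|A_j\xi|^2\leq\min\{1,p_j-1\}|\xi|^2\leq Q_{p_j}(\xi).
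\]
By (\ref{rot}),
$Q_s(V_0\zeta)=[Q_s(\zeta)+(s-1)^2Q_s(i\zeta)]/s\leq Q_s(\zeta)$. Hence $V_0$
is $r$--contractive.
\end{proof}

For one scalar operator, case (b) is the complex hypercontractivity theorem
recalled in the introduction. We now treat the opposite order of the exponents.
It is the source of most of our counterexamples.

\begin{theorem}\label{hyper}
{\bf (Complex hypercontractivity for $r<p$.)}
Let $r<p$, and let $s$ be the point of $[r,p]$ closest to $2$. Then $\Gamma(z)$
is a contraction from $L^p$ to $L^r$ if and only if
\begin{equation}\label{lens}
s|z|^2+|s-2|\,|1-z^2|\leq s .
\end{equation}
\end{theorem}

\begin{proof}
If (\ref{lens}) holds, then $\Gamma(z)$ is a contraction of $L^s$ by Corollary
\ref{cases}(b), and hence from $L^p$ to $L^r$. Conversely, suppose that
$\Gamma(z)$ extends to a contraction $T:L^p\to L^r$. Note that $T1=1$ and
$E[Tg]=E[g]$ for all $g$.

\medskip\noindent{\bf Case 1: $2\leq r<p$.}
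Clarkson's inequality
$|1+c/2|^r+|c/2|^r\leq(|1+c|^r+1)/2$, together with
$|1+c/2|^r\geq1+\frac r2\re c$, gives
\[
|1+c|^r\geq1+r\re c+2^{1-r}|c|^r\qquad(c\in\C).
\]
Let $B$ be an event and $|g|\leq1_B$. The functions $g_\pm=\pm g-1_B$ satisfy
$|1+g_\pm|\leq1$ and $\re E[g_\pm]\geq-2P(B)$. Therefore
\[
1\geq\|1+Tg_\pm\|_r^r\geq1-2rP(B)+2^{1-r}\|Tg_\pm\|_r^r .
\]
Since $g=(g_+-g_-)/2$, we obtain the restricted estimate
\begin{equation}\label{restricted}
\|Tg\|_r\leq2\,(rP(B))^{1/r}.
\end{equation}

Now let $f=\Ex_{\lambda\xi}$, with $\xi\in H_c$ and $\lambda>0$. For
$k\in{\mathbb Z}$ let $B_k=\{2^k\leq|f|<2^{k+1}\}$. The series
$\sum_kf1_{B_k}$ converges to $f$ in $L^p$, so (\ref{restricted}) gives
$\|Tf\|_r\leq C\sum_k2^kP(B_k)^{1/r}$. Fix $0<\delta<1$. Apply Chebyshev's
inequality with the exponent $r+\delta$ for $k\geq0$, and with the exponent
$r-\delta$ for $k<0$. The result is
\[
\|Tf\|_r\leq C_\delta\left(\|f\|_{r+\delta}^{1+\delta/r}
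+\|f\|_{r-\delta}^{1-\delta/r}\right),
\]
where $C_\delta$ does not depend on $\lambda$. Since $Tf=\Ex_{\lambda z\xi}$,
letting $\lambda\to\infty$ yields
\[
Q_r(z\xi)\leq\max_\pm\,(1\pm\delta/r)\,Q_{r\pm\delta}(\xi).
\]
Letting $\delta\to0$ we see that $z$ is $r$--contractive, which is
(\ref{lens}).

\medskip\noindent{\bf Case 2: $r<p\leq2$.}
Because $E[\Gamma(z)\varphi\cdot\psi]=E[\varphi\cdot\Gamma(z)\psi]$, the
operator $\Gamma(z)$ is a contraction from $L^{r'}$ to $L^{p'}$, and
$2\leq p'<r'$. By Case 1, $z$ is $p'$--contractive, hence $p$--contractive.

\medskip\noindent{\bf Case 3: $r<2<p$.}
Take a unit vector $h\in H$ and test $T$ on $1+\varepsilon h^{\diamond k}$. By
(\ref{taylor}), $Q_r(z^k)\leq p-1$ for every $k\geq1$. Thus $|z|\leq1$.
\end{proof}

We turn to two factors and $r=2$. From now on we put
\[
x=|a|^2,\qquad y=|b|^2 .
\]
If $x+y\leq1$, then Corollary \ref{cases}(a) applies. In (\ref{E2}) we may
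choose a unit vector $\zeta$ for which $b\zeta$, or $a\zeta$, is purely
imaginary. This shows that (\ref{test}) with $r=2$ implies
\begin{equation}\label{corner}
\min\Big\{1,\frac1{p-1}\Big\}x+y\leq1,\qquad
x+\min\Big\{1,\frac1{q-1}\Big\}y\leq1 .
\end{equation}
So $x+y>1$ is possible only if $p>2$ and $q>2$. The next lemma provides a
factorization in that situation.

\begin{lemma}\label{gram}
Let $p,q>2$ and $(p-2)(q-2)=2$. Suppose that (\ref{test}) holds with $r=2$, and
that $x+y>1$. Then $a$ and $b$ are factorized by operators $V_0$, $V_1$, $V_2$
which are $2$--, $p$-- and $q$--contractive, respectively.
\end{lemma}

\begin{proof}
Put $\alpha=p-2$, $\beta=q-2$, $\kappa=x+y-1$, $J=|\im(a\bar b)|$, and
\[
\ell=1-\frac x{p-1}-\frac y{q-1},\qquad
m=(p-1)(q-1)\ell=2+\alpha(1-y)+\beta(1-x)-\kappa .
\]
Condition (\ref{test}) reads $|(2-p')a^2+(2-q')b^2|\leq\ell-\kappa$. The square
of its left side is $(\ell+\kappa)^2-4(2-p')(2-q')J^2$. Since $\alpha\beta=2$,
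we get
\begin{equation}\label{facts}
m\geq(\alpha+\beta+3)\kappa,\qquad m\kappa\leq2J^2 .
\end{equation}
By (\ref{corner}), $\kappa\leq\alpha(1-y)$ and $\kappa\leq\beta(1-x)$, so
$m-\kappa\geq2$. Define
\[
t=\frac\kappa{m-\kappa},\qquad
c=\sqrt{2t(1+t)}=\frac{\sqrt{2m\kappa}}{m-\kappa}.
\]
Then $0<t\leq1/(\alpha+\beta+2)$. Also $t\leq\kappa/2$, which gives
$\alpha t\leq1-x$ and $\beta t\leq1-y$.

On $\C^2$ consider the Hermitian form
\[
M(\xi,\eta)=(1-\alpha t)|\xi|^2+(1-\beta t)|\eta|^2
+2\re(\pm ic\,\xi\bar\eta),
\]
where the sign is that of $\im(a\bar b)$.

\medskip\noindent{\bf Claim 1:} $|a\xi+b\eta|^2\leq M(\xi,\eta)$.

The difference of the two forms has non--negative diagonal entries. Its
determinant is
\begin{align*}
(1-\alpha t-x)(1-\beta t-y)-(c^2-2cJ+xy)
&=2cJ-\kappa-t(m+\kappa)\\
&=2cJ-\frac{2m\kappa}{m-\kappa},
\end{align*}
which is non--negative by (\ref{facts}). This proves Claim 1.

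\medskip
For a real number $\theta$, define two vectors of $\C^4$ by
\begin{align*}
v_1&=(1+pt)^{-1/2}\big(\sqrt{1+t},\ i\sqrt t,\ 0,\ 0\big),\\
v_2&=(1+qt)^{-1/2}\big(-i\sqrt t\cos\theta,\ \sqrt{1+t}\cos\theta,\
-i\sqrt t\sin\theta,\ \sqrt{1+t}\sin\theta\big).
\end{align*}
Then $\langle v_1,v_2\rangle=0$. With $\Pi=(1+pt)(1+qt)$, we have
$\langle v_1,\bar v_2\rangle=ic\sqrt{2/\Pi}\cos\theta$ and
\[
|v_1|^2=1-\alpha t+\frac{\alpha pt^2}{1+pt},\qquad
|v_2|^2=1-\beta t+\frac{\beta qt^2}{1+qt}.
\]

\noindent{\bf Claim 2:} $M(\xi,\eta)\leq|\xi v_1+\eta v_2|^2$ for a suitable
$\theta$.

The diagonal entries of the difference are positive, and their product is
$2pq\,t^4/\Pi$. If $\Pi\leq2$, we choose $\theta$ so that the off--diagonal
entry vanishes. If $\Pi>2$, we take $\cos\theta=\pm1$, and we need
$c(\sqrt\Pi-\sqrt2)\leq\sqrt{2pq}\,t^2$. Define $\omega>0$ by
$\omega^2=pq\,t/(2(1+t))$. The required inequality becomes
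$\Pi\leq2(1+\omega t)^2$.

From $\alpha\beta=2$ we get $pq/2=p+q-1=\alpha+\beta+3$. It follows that
$\omega\leq1$ and $\Pi=(1+t)(1+\omega^2(1+2t))$. Since $t<1$,
\[
2(1+\omega t)^2-\Pi=(1-\omega)(1+\omega-t+3\omega t)\geq0 .
\]
This proves Claim 2.

\medskip
By the two claims, $\xi v_1+\eta v_2\mapsto a\xi+b\eta$ is a well defined
linear functional of norm at most $1$. So there is $v_0\in\C^4$ with
$|v_0|\leq1$, $\langle v_0,v_1\rangle=a$ and $\langle v_0,v_2\rangle=b$. The
operators $V_j\xi=v_j\otimes\xi$, from $H_c$ to the direct sum of four copies
of $H_c$, factorize $a$ and $b$. The operator $V_0$ is $2$--contractive. By
(\ref{rot}),
\[
Q_p(V_1\xi)=\frac{(1+t)Q_p(\xi)+tQ_p(i\xi)}{1+pt}\leq Q_p(\xi),
\]
and in the same way $V_2$ is $q$--contractive.
\end{proof}

\begin{theorem}\label{two}
{\bf (Sharp inequalities for $L^2$ norms.)} Let $r=2$.
\begin{enumerate}
\item[(i)] If $(p-2)(q-2)\leq2$, then (\ref{main}) is equivalent to
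(\ref{test}).
\item[(ii)] If $\re(a\bar b)=0$, then for all $p$ and $q$, (\ref{main}) is
equivalent to
\begin{equation}\label{three}
\frac{|a|^2}{p-1}+|b|^2\leq1,\qquad |a|^2+\frac{|b|^2}{q-1}\leq1,\qquad
|a|^4+|b|^4\leq1 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Assume (\ref{test}). If $x+y\leq1$, use Corollary \ref{cases}(a). Otherwise
$p,q>2$, and we choose $\hat p\geq p$ with $(\hat p-2)(q-2)=2$. Condition
(\ref{E}) remains true with $\hat p$ in place of $p$, so Lemma \ref{gram} gives
a factorization in which $V_1$ is $\hat p$--contractive. By Lemma \ref{basic},
$V_1$ is also $p$--contractive. Now apply Theorem \ref{general}.

(ii) Write $a=\omega\sqrt x$ and $b=\pm i\omega\sqrt y$, with $|\omega|=1$.
Replacing $\zeta$ by $\bar\omega\zeta$ in (\ref{E2}), we see that (\ref{test})
is equivalent to the first two inequalities of (\ref{three}).

To see that the third one is necessary, take a unit vector $h\in H$ and let
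\[
\varphi=1+i\varepsilon x\,h^{\diamond2},\qquad
\psi=1-i\varepsilon y\,h^{\diamond2}.
\]
The Wick product $\Gamma(a)\varphi\diamond\Gamma(b)\psi$ has mean $1$, and its
component in the second chaos is
$i\varepsilon\omega^2(x^2+y^2)h^{\diamond2}$. Since
$\|h^{\diamond2}\|_2^2=2$, (\ref{main}) and (\ref{taylor}) give
\[
1+2\varepsilon^2(x^2+y^2)^2\leq1+2\varepsilon^2(x^2+y^2)+O(\varepsilon^3).
\]
Hence $x^2+y^2\leq1$.

Conversely, assume (\ref{three}). By Corollary \ref{cases}(a) we may suppose
that $x+y>1$, and then $0<x,y<1$. Let
\[
\tilde p=1+\frac x{1-y}\leq p,\qquad \tilde q=1+\frac y{1-x}\leq q .
\]
Condition (\ref{test}) holds for $(\tilde p,\tilde q,2)$, and
\begin{equation}\label{identity}
(\tilde p-2)(\tilde q-2)=\frac{(x+y-1)^2}{(1-x)(1-y)}
=2+\frac{x^2+y^2-1}{(1-x)(1-y)} .
\end{equation}
This is at most $2$. By (i), (\ref{main}) holds for $(\tilde p,\tilde q,2)$,
and therefore for $(p,q,2)$.
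\end{proof}

Taking $p=q$ and $b=ia$ in (ii) gives (\ref{example}). We can now complete the
classification.

\begin{theorem}\label{full}
{\bf (Full range of the exponential condition.)}
Let $H\neq\{0\}$ be a separable Gaussian Hilbert space, and let
$1<p,q,r<\infty$. If $(p,q,r)$ satisfies (\ref{triples}), then for all
$a,b\in\C$ inequality (\ref{main}) holds if and only if (\ref{test}) holds. If
$(p,q,r)$ does not satisfy (\ref{triples}), then there are $a,b\in\C$ for which
(\ref{test}) holds and (\ref{main}) fails.
\end{theorem}

\begin{proof}
Assume first (\ref{triples}) and (\ref{test}). The case $r=2$ is Theorem
\ref{two}(i), and the case $p,q\leq r$ is Corollary \ref{cases}(b). By symmetry
it remains to treat $r<2=q$, with $p=2$ or $p\leq r$.

If $p=2$, then (\ref{test}) says that $x+y\leq1$. So (\ref{main}) holds even
with the $L^2$ norm on the left.

If $p\leq r$, then (\ref{test}) also holds for the triple $(r,2,r)$, that is,
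\begin{equation}\label{r2r}
r'x+2y+(r'-2)|1-a^2|\leq r'.
\end{equation}
As $|1-a^2|\geq1-x$, this gives $y\leq1-x\leq|1-a^2|$. Both (\ref{main}) and
(\ref{test}) are unchanged when $b$ is multiplied by a number $\omega$ of
modulus $1$, because $q=2$ and $\Gamma(\omega)$ is unitary on $L^2$. We may
thus assume that $b^2$ is a non--negative multiple of $1-a^2$. Then
$|1-a^2-b^2|=|1-a^2|-y$, and (\ref{r2r}) becomes
\[
r'x+r'y+(r'-2)|1-a^2-b^2|\leq r'.
\]
This is (\ref{test}) for the triple $(r,r,r)$, which is the hypothesis of
Corollary \ref{cases}(a). Hence (\ref{main}) holds.

Assume now that (\ref{triples}) fails and that $r=2$. Then $(p-2)(q-2)>2$,
which forces $p,q>2$. The equations
\[
\frac x{p-1}+y=1,\qquad x+\frac y{q-1}=1
\]
have a solution with $0<x,y<1$. Take $a=\sqrt x$ and $b=i\sqrt y$. Then
(\ref{test}) holds. But (\ref{identity}), with $\tilde p=p$ and $\tilde q=q$,
shows that $x^2+y^2>1$. By Theorem \ref{two}(ii), (\ref{main}) fails.

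Finally, assume that (\ref{triples}) fails and that $r\neq2$. By symmetry we
may suppose $q>r$ and $q\neq2$. Let $s$ be the point of $[r,q]$ closest to $2$.
Since $|s-2|<s$, there is $c>0$ with $sc+|s-2||1-ic|=s$. We have
\[
(r-2)ic-(q-2)=(s-2)(ic-1)-(s-r)ic-(q-s).
\]
Two of the three coefficients $s-2$, $s-r$, $q-s$ are different from zero, and
no two of the numbers $ic-1$, $ic$, $1$ have a real ratio. The triangle
inequality is therefore strict, and
\[
rc+|(r-2)ic-(q-2)|<sc+|s-2||1-ic|+q-s=q .
\]
Take $a=0$ and $b^2=i\hat c$, with $\hat c$ slightly larger than $c$. Then
(\ref{weissler}) holds, and so does (\ref{test}), while (\ref{lens}) fails for
$z=b$. By Theorem \ref{hyper}, $\Gamma(b)$ is not a contraction from $L^q$ to
$L^r$. Hence (\ref{main}) fails with $\varphi=1$.
\end{proof}

For the triples outside (\ref{triples}) we have not determined the whole set of
pairs $(a,b)$ satisfying (\ref{main}). The results above describe it exactly
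when $a$ and $b$ are real, when $ab=0$, in the regions (a) and (d) of Corollary
\ref{cases}, and when $r=2$ and $\re(a\bar b)=0$. For the remaining pairs,
(\ref{test}) is necessary and Theorem \ref{general} gives a sufficient
condition.

\begin{thebibliography}{99}

\bibitem{b75} W. Beckner, Inequalities in Fourier analysis,
{\em Ann. of Math.} {\bf 102} (1975), 159--182.

\bibitem{bcct} J. Bennett, A. Carbery, M. Christ and T. Tao, The
Brascamp--Lieb inequalities: finiteness, structure and extremals,
{\em Geom. Funct. Anal.} {\bf 17} (2008), 1343--1415.

\bibitem{cll} E. A. Carlen, E. H. Lieb and M. Loss, A sharp analog of Young's
inequality on $S^N$ and related entropy inequalities,
{\em J. Geom. Anal.} {\bf 14} (2004), 487--520.

\bibitem{cdp} W.-K. Chen, N. Dafnis and G. Paouris, Improved H\"older and
reverse H\"older inequalities for correlated Gaussian random vectors,
arXiv:1306.2410.

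\bibitem{dls11} P. Da Pelo, A. Lanconelli and A. I. Stan, A
H\"older--Young--Lieb inequality for norms of Gaussian Wick products,
arXiv:1101.2947.

\bibitem{dls15} P. Da Pelo, A. Lanconelli and A. I. Stan, A sharp interpolation
between the H\"older and Gaussian Young inequalities, arXiv:1504.06156.

\bibitem{e89} J. B. Epperson, The hypercontractive approach to exactly bounding
an operator with complex Gaussian kernel,
{\em J. Funct. Anal.} {\bf 87} (1989), 1--30.

\bibitem{ik24} P. Ivanisvili and P. Kalantzopoulos, $(P,Q)$ complex
hypercontractivity, arXiv:2407.18053.

\bibitem{ik25} P. Ivanisvili and P. Kalantzopoulos, Multiversion of the
Hausdorff--Young inequality, arXiv:2506.08494.

\bibitem{jan} S. Janson, {\em Gaussian Hilbert Spaces}, Cambridge Tracts in
Mathematics 129, Cambridge University Press, 1997.

\bibitem{j97} S. Janson, On complex hypercontractivity,
{\em J. Funct. Anal.} {\bf 151} (1997), 270--280.

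\bibitem{kss} H.-H. Kuo, K. Sait\^o and A. I. Stan, A Hausdorff--Young
inequality for white noise analysis, in {\em Quantum Information IV},
World Scientific, 2002.

\bibitem{l90} E. H. Lieb, Gaussian kernels have only Gaussian maximizers,
{\em Invent. Math.} {\bf 102} (1990), 179--208.

\bibitem{w79} F. B. Weissler, Two-point inequalities, the Hermite semigroup,
and the Gauss--Weierstrass semigroup,
{\em J. Funct. Anal.} {\bf 32} (1979), 102--121.

\bibitem{wu} D. Wu, The two-point inequality for $p>q$, arXiv:2611.00835.

\end{thebibliography}

\end{document}
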